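\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{con}{Convention}
\newtheorem{rem}{Remark}
\newcommand{\Spec}{\mathbf{Spec}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Inj}{\mathbf{Inj}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\id}{\mathit{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bp}{\circledast}
\newcommand{\tri}{\mathbin{\blacktriangle}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{[#1]}}

\title{Cyclic operads are commutative monoids}
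\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Operads are monoids in the category of species, but for cyclic operads only ``monoid-like'' definitions have been available. We show that bipartite trees define a symmetric monoidal structure on species whose commutative monoids are exactly the non-unital cyclic operads, and that it is the only such structure. In the constant-free case, its $E_\infty$-monoids are the homotopy coherent cyclic operads, and units are recovered by taking the operations with two entries as coefficients. Existence and uniqueness follow from a necessary and sufficient condition for the algebras over an operad to be commutative monoids. We also prove that no monoidal structure on species has the unital cyclic operads as its monoids, and that over a field the same holds without units.
\end{abstract}

\section*{Introduction}

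A species of structures, in the sense of Joyal \cite{J81}, is a presheaf on the category of finite sets and bijections. Species carry a substitution product, and Kelly \cite{K05} proved that its monoids are the operads. The whole list of operad axioms is thereby reduced to the axioms of a monoid.

The cyclic operads of Getzler and Kapranov \cite{GK95} also have underlying species, so one expects a similar definition for them. Obradovi\'c \cite{O17} looked for it by means of the microcosm principle of Baez and Dolan \cite{BD98}. She described cyclic operads through the product $S\tri T=\partial S\cdot\partial T$, as Fiore \cite{F14} had described operads through $\partial S\cdot T$. The product $\tri$ is not associative and has no unit, which is why her definitions are only \emph{monoid-like}. This leaves the following question.
\begin{center}
\emph{Can cyclic operads be defined by a true monoidal structure on species?}
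\end{center}
The best result known to us is due to Kaufmann and Monaco \cite{KM22}. They characterise the operad-like structures that are monoids for a plethysm product of bimodules, and cyclic operads are not among them. Their result does not address other products.

In this paper we show that the answer is positive, provided that one asks for \emph{commutative} monoids. Let $S\bp T$ be the species of unrooted trees whose vertices are decorated by $S$ or by $T$, and in which every edge joins an $S$-vertex to a $T$-vertex. Thus
$$S\bp T=S+T+S\tri T+(\text{trees with three or more vertices}).$$
The additional summands make the product associative and unital. Our main result (Theorem \ref{cyc}) is that
\begin{center}
\emph{a non-unital cyclic operad is a commutative monoid in $(\Spec,\bp,0)$,}
\end{center}
and that $\bp$ is, up to isomorphism, the only symmetric monoidal structure with this property. The constant-free unital cyclic operads of \cite{O17} are commutative monoids as well, once their operations with two entries are treated as coefficients $\cB$.

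We deduce this from a general criterion (Theorem \ref{crit}): the algebras over an operad are commutative monoids exactly when their free products have unique normal forms. We then show that the word ``commutative'' and the special treatment of units are both forced (Theorem \ref{nogo}). Table 1 collects these results. The negative entries hold for arbitrary monoidal structures, except for the one marked $\dagger$, where we assume that the product preserves inverse images of subspecies.

\begin{center}\small
\begin{tabular}{rcc}
\toprule
\textsc{Cyclic operads} & \textsc{Monoids} & \textsc{Commutative monoids}\\
\midrule
non-unital, in sets & no$^\dagger$ & yes, in a unique way\\
non-unital, over a field & no & yes\\
unital, in sets & no & no (but yes over $\cB$-species)\\
unital, over a field & no & no\\
\bottomrule
\end{tabular}

\smallskip
Table 1. Monoidal definitions of cyclic operads over species
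\end{center}

Finally, it is suggested at the end of \cite{O17} that weak cyclic operads should come from categorifying an algebraic definition. Curien and Obradovi\'c \cite{CO20} later defined them in categories by explicit coherence diagrams. We prove that, in the constant-free case, the $E_\infty$-monoids for $\bp$ are the fully coherent weak cyclic operads, in spaces, in categories and in $\infty$-categories (Theorem \ref{weak} and Corollary \ref{cat}).

Some of the ingredients are known. The description of free products of algebras and of operads by alternating words and trees is classical. Our normal form condition says that a certain right module is free, and Dotsenko and Tamaroff \cite{DT21} showed that freeness of this kind governs Poincar\'e--Birkhoff--Witt theorems. At the level of generating series, Taylor \cite{T15} obtained formal group laws from proper colourings of recursive structures, and $\bp$ can be viewed as a categorified law of that type.

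The paper is organised as follows. Section 1 fixes the language of trees and terms. Section 2 proves the general criterion, and Section 3 applies it to cyclic operads. Section 4 contains the negative results, and Section 5 treats weak cyclic operads.

\paragraph{Notation and conventions.} We write $0$ and $1$ for initial and terminal objects and $+$ for coproducts, except that the coproduct of two algebras is written $A\sqcup B$. A \emph{summand} is a complemented subobject. An \emph{element} of a functor is an element of one of its values. The objects of a multi-object operad are called \emph{sorts}, since the word \emph{colour} is needed for another purpose. We write $\Fin$ and $\Inj$ for the categories of finite sets with all functions and with injections, both symmetric monoidal under $+$.

\section{Species, trees and terms}
This section recalls cyclic operads and introduces reduced terms.

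\subsection{Cyclic operads}
Let $r\in\{0,2,3\}$. We write $\Spec_r$ for the category of presheaves on the groupoid of finite sets with at least $r$ elements, that is, of species which are empty on smaller sets. Thus $\Spec_0=\Spec$, and $r=2$ is the \emph{constant-free} case of \cite{O17}. The species $E_n$ has one element on each set of cardinality $n$ and no other elements. The triangle product of \cite{O17} is
$$(S\tri T)(X)=\sum_{X=X_1+X_2}S(X_1+\{*\})\times T(X_2+\{*\}),$$
and $\mathtt c:S\tri T\to T\tri S$ exchanges the two factors.

\begin{defn}[\textsc{componential}]
A \emph{non-unital cyclic operad} is a species $S$ with compositions
$${}_x\circ_y:S(X)\times S(Y)\to S(X\backslash\{x\}+Y\backslash\{y\}),$$
natural in bijections of the pointed sets $(X,x)$ and $(Y,y)$, such that

\smallskip
\texttt{(CO)}\quad $f\,{}_x\!\circ_y g=g\,{}_y\!\circ_x f$,

\texttt{(A1)}\quad $(f\,{}_x\!\circ_y g)\,{}_u\!\circ_z h=(f\,{}_u\!\circ_z h)\,{}_x\!\circ_y g$, for distinct entries $x,u$ of $f$.

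\smallskip\noindent
A \emph{unital} cyclic operad has in addition a morphism $E_2\to S$, with values $\id_{y,z}$, such that $\id_{y,z}\,{}_y\!\circ_x f$ is $f$ with $x$ renamed to $z$.
\end{defn}

Replacing sets by vector spaces over a field $k$ gives the \emph{linear} versions of these notions.

Let $\Tree_r$ be the following operad. Its sorts are the finite sets with at least $r$ elements. An operation $(X_1,\dots,X_n)\to X$, with $n\geq1$, is a partition of $X+X_1+\dots+X_n$ into pairs, none of them contained in $X$. The pairs meeting $X$ are the \emph{legs} and the others are the \emph{edges}. We require that the edges form a tree on the vertices $1,\dots,n$. Composition substitutes trees into vertices.

The algebras over $\Tree_r$ are the non-unital cyclic operads in $\Spec_r$, a decorated tree being evaluated by composing along its edges in any order. This is the standard equivalence of the biased and unbiased definitions; see \cite{GK95} and \cite{CO17}, where units are also treated.

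\subsection{Reduced terms}
Let $\cP$ be a many-sorted symmetric operad in $\Set$. A \emph{block} of an operation $p$ is a set $K$ of at least two inputs of $p$ such that, after permuting the inputs, $p=q\circ_1q'$ and $K$ is the set of inputs of $q'$. In particular, if $p$ has at least two inputs, the set of all of them is a block.

\begin{con}\label{conv}
We assume that $\cP$ has no nullary operations, and that composing an operation with unary operations, at its inputs or at its output, does not change its blocks. The second condition is automatic when the unary operations are invertible, as they are in $\Tree_r$.
\end{con}

Let $\bG$ be the category of unary operations of $\cP$, let $\bC=\Set^{\bG}$, and let $F$ be the free $\cP$-algebra monad on $\bC$. For $\Tree_r$ we have $\bC=\Spec_r$. The elements of $FS$ are the \emph{terms} $p(s_1,\dots,s_n)$, whose \emph{variables} $s_i$ are elements of $S$. Terms are taken modulo permuting the inputs and moving unary operations between $p$ and the $s_i$. We have $F0=0$. The unit $\eta:S\to FS$ is the inclusion of the summand of terms with one variable, and $F$ preserves inclusions of summands. Any map given by substituting terms for variables will be called \emph{flattening}.

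Let $(S_i)_{i\in I}$ be a finite family in $\bC$. In a term of $F(\sum_iS_i)$, a variable belonging to $S_i$ has \emph{colour} $i$.

\begin{defn}
A term is \emph{reduced} if none of its blocks is monochromatic. We write $R_I(S_i)\subseteq F(\sum_iS_i)$ for the reduced terms, and $S\bp T$ for the reduced terms in $F(S+T)$.
\end{defn}

By Convention \ref{conv}, $R_I(S_i)$ is a well-defined summand. Being reduced depends only on the operation and on the colours, so morphisms $S_i\to S_i'$ preserve and reflect it. Note that $R_\emptyset=0$ and $R_{\{i\}}(S_i)=S_i$.

Let $A$ and $B$ be algebras. If a term $q(q'(a_1,\dots,a_m),\dots)$ in $F(A+B)$ has a block coloured by $A$, we can \emph{merge} this block, by replacing $q'(a_1,\dots,a_m)$ with its value in $A$. The same applies to $B$. Merging lowers the number of variables and does not change the value of the term in $A\sqcup B$. Hence
\begin{equation}\label{onto}
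\text{the evaluation map } A\bp B\to A\sqcup B \text{ is surjective.}
\end{equation}
For free algebras we have $FS\sqcup FT=F(S+T)$, and evaluation is flattening.

\begin{defn}
The operad $\cP$ has \emph{unique normal forms} if

\smallskip
\texttt{(NF)}\quad the flattening $FS\bp FT\to F(S+T)$ is bijective for all $S,T\in\bC$.
\end{defn}

\section{Algebras as commutative monoids}
We first make the question precise, and then answer it for every operad satisfying Convention \ref{conv}.

\subsection{Monoidal definitions}
In this subsection, $F$ is any monad on a category $\bC$ with finite coproducts.

\begin{defn}\label{mondef}
A \emph{monoidal definition} of $F$-algebras is a monoidal structure $\otimes$ on $\bC$, together with an isomorphism between the categories of $F$-algebras and of $\otimes$-monoids which commutes with the forgetful functors. A \emph{commutative monoidal definition} is defined in the same way, with a symmetric monoidal structure and its commutative monoids.
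\end{defn}

We do not assume that $\otimes$ preserves any limits or colimits, nor that it is linear when $\bC$ is. An equivalence commuting with the forgetful functors up to isomorphism would give nothing more, since both kinds of structure can be transported uniquely along isomorphisms.

Fix a definition of either kind, and write $\mu_A:A\otimes A\to A$ for the multiplication of an algebra $A$. The unit object is the initial monoid, so we identify it with $F0$. Let
$$\theta_{S,T}:S\otimes T\longrightarrow F(S+T)\otimes F(S+T)\xrightarrow{\ \mu\ }F(S+T)$$
be induced by the insertions of $S$ and $T$. It is natural in $S$ and $T$.

\begin{lem}\label{theta}
The transformation $\theta$ has the following properties.
\begin{itemize}
\item[a)] For an algebra $A$ and morphisms $f:S\to A$ and $g:T\to A$ of $\bC$, we have $\mu_A\circ(f\otimes g)=\ev\circ\theta_{S,T}$, where $\ev:F(S+T)\to A$ extends $[f,g]$.
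\item[b)] The composite
$$(S\otimes T)\otimes U\xrightarrow{\ \theta\ }F(S\otimes T+U)\xrightarrow{F(\theta+\id)}F(F(S+T)+U)\to F(S+T+U)$$
agrees, under the associator, with the analogous composite out of $S\otimes(T\otimes U)$. In the commutative case, $\theta$ commutes with the symmetry.
\item[c)] If $F0=0$, then $\theta_{S,0}$ and $\theta_{0,S}$ are the unitors followed by $\eta$.
\end{itemize}
\end{lem}
\begin{proof}
Claim a) holds because $\ev$ is a morphism of monoids. By a), the two composites in b) are the two triple products of the insertions in the monoid $F(S+T+U)$, so they agree. The remaining claims are the commutativity of $F(S+T)$ and the unit laws of $FS$.
\end{proof}

\subsection{The reduced product}
We return to an operad $\cP$ as in Convention \ref{conv}, and we assume \texttt{(NF)} throughout this subsection.

\begin{lem}\label{assoc}
Flattening is a bijection $R_I(S_i)\bp R_J(S_j)\to R_{I+J}(S_i,S_j)$.
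\end{lem}
\begin{proof}
Put $S=\sum_IS_i$ and $T=\sum_JS_j$. By \texttt{(NF)}, a term $t\in F(S+T)$ is the flattening of a unique $v\in FS\bp FT$. Since $R_I\subseteq FS$ and $R_J\subseteq FT$ are summands, it suffices to show that $t$ is reduced for the colours $I+J$ if and only if all variables of $v$ are.

A monochromatic block of a variable of $v$ is a monochromatic block of $t$. Conversely, let $t=q(q'(s_1,\dots,s_m),s_{m+1},\dots,s_n)$, where $m\geq2$ and $s_1,\dots,s_m$ have the same colour in $I+J$. Read this expression as a term of $F(FS+FT)$ with operation $q$. Its first variable is not reduced. Now merge blocks until a term of $FS\bp FT$ is reached. Merging preserves the flattening and the existence of a non-reduced variable. By uniqueness the resulting term is $v$, so $v$ has a non-reduced variable.
\end{proof}

Lemma \ref{assoc} gives an associator
$$(S\bp T)\bp U\cong R_{\{1,2,3\}}(S,T,U)\cong S\bp(T\bp U).$$
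The unitors are the identifications $S\bp0=S=0\bp S$, and the symmetry exchanges the two colours. By induction, flattening identifies any bracketed product of the $S_i$ with $R_I(S_i)$. Since flattening is associative, all the structural isomorphisms commute with these identifications. The coherence axioms follow, and $(\bC,\bp,0)$ is a symmetric monoidal category.

\begin{lem}\label{cmon}
The commutative monoids in $(\bC,\bp,0)$ are exactly the $\cP$-algebras.
\end{lem}
\begin{proof}
We write $R_I(A)$ when all the $S_i$ are equal to $A$.

\step{algebra $\Rightarrow$ commutative monoid} Let $\mu:A\bp A\to A$ forget the colours and evaluate. Evaluation is compatible with flattening. Hence every iterated product $R_I(A)\to A$ is again evaluation, and the axioms hold.

\step{commutative monoid $\Rightarrow$ algebra} A commutative monoid has iterated products $\mu_I:R_I(A)\to A$. For an operation $p$ with $n$ inputs, let $p\langle a_1,\dots,a_n\rangle$ be the term in which $a_i$ has colour $i$. It is reduced, because its colours are distinct. Define
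$$p_A(a_1,\dots,a_n)=\mu_{\{1,\dots,n\}}(p\langle a_1,\dots,a_n\rangle).$$
For $n=1$ this is the given action of $\bG$. Commutativity of $\mu$ gives equivariance. If $p'=p(q_1,\dots,q_m)$, then $p'\langle\vec a_1,\dots,\vec a_m\rangle$ is the flattening of $p\langle q_1\langle\vec a_1\rangle,\dots,q_m\langle\vec a_m\rangle\rangle$. Associativity of $\mu$ therefore gives $p'_A=p_A((q_1)_A,\dots,(q_m)_A)$.

\step{the constructions are inverse} Starting from an algebra, we clearly recover it. Start from a commutative monoid, and let $t=p(a_1,\dots,a_n)\in A\bp A$. Let $I$ and $J$ be the sets of indices of the first and of the second colour. Regard each $a_i$ as a one-variable term of colour $i$ in $R_I(A)$ or $R_J(A)$. This turns $t$ into an element $t'$ of $R_I(A)\bp R_J(A)$ whose flattening is $p\langle a_1,\dots,a_n\rangle$. The unit laws give $(\mu_I\bp\mu_J)(t')=t$. Hence
$$p_A(a_1,\dots,a_n)=\mu\big((\mu_I\bp\mu_J)(t')\big)=\mu(t),$$
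and we recover $\mu$. The same formulas show that the two notions of morphism agree.
\end{proof}

\subsection{The criterion}
\begin{thm}\label{crit}
Let $\cP$ be as in Convention \ref{conv}. The $\cP$-algebras have a commutative monoidal definition over $\bC$ if and only if $\cP$ has unique normal forms. In that case $\bp$ is such a definition. For any other one, $\theta$ is an isomorphism $S\otimes T\to S\bp T$ compatible with associators, unitors, symmetries and multiplications.
\end{thm}
\begin{proof}
Sufficiency is Lemma \ref{cmon}. Let $\otimes$ be any commutative monoidal definition.

\step{necessity} The tensor product of two commutative monoids is their coproduct. By Lemma \ref{theta} a), it follows that, for all algebras $A$ and $B$,
\begin{equation}\label{coprod}
\ev\circ\theta_{A,B}:A\otimes B\to A\sqcup B\quad\text{is bijective.}
\end{equation}
Let $t\in A\bp B$. By \eqref{coprod} for the algebras $FA$ and $FB$, there is $w\in FA\otimes FB$ such that $\theta(w)$ flattens to $t$. Each variable of $\theta(w)$ is a one-variable term, since otherwise it would give a monochromatic block of $t$. Hence $\theta(w)=F(\eta+\eta)(t)$. Applying the structure maps $FA\to A$ and $FB\to B$, we see by naturality that $t$ lies in the image of $\theta_{A,B}$.

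By \eqref{coprod}, $\theta_{A,B}$ is injective and $\ev$ is bijective on its image. This image contains $A\bp B$, on which $\ev$ is already surjective by \eqref{onto}. So the image is exactly $A\bp B$, and both maps
\begin{equation}\label{both}
A\otimes B\xrightarrow{\ \theta\ }A\bp B\xrightarrow{\ \ev\ }A\sqcup B
\end{equation}
are bijective. For free algebras, the second one gives \texttt{(NF)}.

\step{uniqueness} For arbitrary $S$ and $T$, the map $\theta_{S,T}$ takes values in $S\bp T$, because the morphisms $S\to FS$ and $T\to FT$ reflect reducedness. The stated compatibilities are then Lemma \ref{theta}. It remains to prove that $\theta_{S,T}$ is invertible when $S$ and $T$ need not carry any algebra structure.

Call $U$ \emph{pointed} if there is a morphism $1\to U$. A pointed object is an algebra, in which all operations with at least two inputs are constant at the point. By \eqref{both}, $\theta$ is invertible when both of its arguments are pointed.

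Next let $T$ be arbitrary and $U$ pointed. The object $1\otimes T$ is pointed by $1\cong1\otimes0\to1\otimes T$. Let $i:T\cong0\otimes T\to1\otimes T$, and let $s$ be the composite
$$T\bp U\xrightarrow{i\bp\id}(1\otimes T)\bp U\xrightarrow{\theta^{-1}}(1\otimes T)\otimes U\cong1\otimes(T\otimes U)\xrightarrow{\ \theta\ }1\bp(T\otimes U).$$
By naturality and Lemma \ref{theta} c), $s\circ\theta_{T,U}$ is the inclusion of the summand $T\otimes U$. By Lemma \ref{theta} b) and c), $(\id\bp\theta_{T,U})\circ s$ is the inclusion of the summand $T\bp U$ into $1\bp(T\bp U)$. In particular, the values of $s$ have no variable of the first colour. So $s$ lands in $T\otimes U$, and it is inverse to $\theta_{T,U}$.

Finally, let $S$ and $T$ be arbitrary. Up to associators, Lemma \ref{theta} b) reads
$$(\theta_{S,T}\bp\id_1)\circ\theta_{S\otimes T,1}=(\id_S\bp\theta_{T,1})\circ\theta_{S,T\otimes1}.$$
Three of these four maps are now known to be invertible, so $\theta_{S,T}\bp\id_1$ is invertible too. It preserves the colours of the variables, and its restriction to the terms with no variable of the second colour is $\theta_{S,T}$.
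\end{proof}

\section{Cyclic operads as commutative monoids}
This section applies Theorem \ref{crit} to operads of trees.

\subsection{Units as coefficients}
The \emph{binary part} of a unital cyclic operad consists of its operations with two entries. A unital cyclic operad $\cB$ which is equal to its binary part is the same thing as a monoid with an anti-involution, the latter being the exchange of the two entries.

Fix such a $\cB$. Define $\Tree_\cB$ in the same way as $\Tree_3$, except that each edge or leg $\{x,y\}$ now carries a \emph{label} in $\cB(\{x,y\})$. When substitution joins several pairs into one, their labels are composed in $\cB$. We write $\Spec_\cB$ for the corresponding category $\bC$ and call its objects \emph{$\cB$-species}. They are the species in $\Spec_3$ with commuting actions of $\cB$ at the different entries, compatible with renamings.

The algebras over $\Tree_\cB$ are the constant-free unital cyclic operads with binary part $\cB$, with the morphisms that restrict to the identity of $\cB$. Indeed, in such a cyclic operad the operations with at least three entries form an algebra, the labels being read as extra vertices. Conversely, an algebra $S$ gives the cyclic operad $\cB+S$. A tree decorated only by $\cB$ is evaluated in $\cB$. In any other tree, each maximal chain of $\cB$-vertices is composed into a label, the empty chain giving an identity, and the result is evaluated in $S$.

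\subsection{The main theorem}
\begin{thm}\label{cyc}
Let $S\bp T$ be the species of trees decorated by $S$ and $T$ in which every edge joins an $S$-vertex to a $T$-vertex.
\begin{itemize}
\item[a)] For $r\in\{0,2,3\}$, $(\Spec_r,\bp,0)$ is a symmetric monoidal category whose commutative monoids are the non-unital cyclic operads in $\Spec_r$.
\item[b)] The same formula, with labelled trees, makes $\Spec_\cB$ a symmetric monoidal category whose commutative monoids are the constant-free unital cyclic operads with binary part $\cB$.
\end{itemize}
In both cases, this is the only commutative monoidal definition up to isomorphism.
\end{thm}
\begin{proof}
In $\Tree_r$ and in $\Tree_\cB$, the blocks of a tree are the vertex sets of its subtrees with at least two vertices. They do not depend on renamings or on labels, so Convention \ref{conv} holds. A term is reduced exactly when no edge joins two vertices of the same colour, so the product in the statement is the one of Section 2. By Theorem \ref{crit}, it suffices to verify \texttt{(NF)}.

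Let $v\in FS\bp FT$. It is a bipartite tree whose vertices are decorated by inner trees. In the labelled case, we first move the labels on the legs of the inner trees to the outer tree, which does not change the term $v$. In the flattening of $v$, the edges with ends of different colours are precisely the edges of the outer tree. Cutting them recovers the inner trees, and contracting all other edges recovers the outer tree with its labels. The only ambiguity is the naming of the entries of the outer vertices, and terms are taken modulo such renamings. Hence flattening is injective. It is surjective by \eqref{onto}.
\end{proof}

The restriction of the multiplication $S\bp S\to S$ to the summand $S\tri S$ is the multiplication $\rho$ of \cite{O17}. Commutativity of the monoid, on trees with two vertices, is \texttt{(CO)}. Associativity, on trees with three vertices of distinct colours, gives \texttt{(A1)}.

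\begin{rem}\label{linear}
The existence statement in a) also holds for linear species. There, $R_I(S_i)(X)$ is the colimit, over the groupoid of properly $I$-coloured trees with legs $X$, of the tensor products of the decorations. Cutting the edges that join a colour in $I$ to a colour in $J$ is an equivalence from the groupoid of properly $(I+J)$-coloured trees to the groupoid of bipartite trees filled with properly coloured trees. Since tensor products preserve colimits, this gives Lemma \ref{assoc}. The proof of Lemma \ref{cmon} is unchanged. We do not claim uniqueness in the linear case.
\end{rem}

\begin{rem}
The proof of Theorem \ref{cyc} applies equally to words, to rooted trees and to directed trees. Thus semigroups, non-unital operads and non-unital dioperads are also commutative monoids, each in a unique way.

Properads have a description as monoids \cite{V07}, but Theorem \ref{crit} shows that non-unital properads in $\Set$ have no commutative monoidal definition. Consider the graph with edges $s_1\to s_2\to s_3$ and $s_1\to t\to s_3$, where $s_i\in S$ and $t\in T$. The sets $\{s_1,s_2\}$ and $\{s_2,s_3\}$ are blocks. Their union is not, since contracting it would create a directed cycle. Merging one or the other gives two elements of $FS\bp FT$ with the same flattening.
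\end{rem}

\section{Cyclic operads are not monoids}
We now prove the negative entries of Table 1. Monoidal definitions are understood in the sense of Definition \ref{mondef}, over $\Spec_r$ or its linear version.

\subsection{Monoids with a non-commutative composition}
In this subsection we suppose that $\otimes$ is a monoidal definition of non-unital cyclic operads, and that we are in one of two situations:

\smallskip
\texttt{(L)}\quad species are linear over a field $k$, and $\otimes$ is arbitrary;

\texttt{(S)}\quad species are set-valued, and the functor $\otimes:\Spec_r\times\Spec_r\to\Spec_r$ preserves pullbacks along monomorphisms.

\smallskip\noindent
The condition in \texttt{(S)} holds for the sum, the product and the substitution of species, as well as for $\bp$. In situation \texttt{(S)} we put $k=\mathbb F_2$, and we regard linear species as set-valued ones.

\begin{lem}\label{mixed}
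No monochromatic tree with at least two vertices occurs in a value of $\theta_{S,T}$.
\end{lem}
\begin{proof}
We treat the first colour, the second being similar. In situation \texttt{(L)}, the component of $\theta_{S,T}$ in the direct summand $FS$ is obtained by applying $T\to0$. By naturality it factors through $\theta_{S,0}$, and Lemma \ref{theta} c) applies.

In situation \texttt{(S)}, let $\top:1\to\Omega$ be the subobject classifier, and write $\chi_{S'}:S\to\Omega$ for the characteristic map of $S'\subseteq S$. The functor $\otimes$ preserves monomorphisms, so $\top\otimes\top$ has a characteristic map $m:\Omega\otimes\Omega\to\Omega$. The hypothesis gives
$$m\circ(\chi_{S'}\otimes\chi_{T'})=\chi_{S'\otimes T'}.$$
Thus both triple products classify $1\otimes1\otimes1$, and the two composites in the unit laws classify $0\otimes1$ and $1\otimes0$. It follows that $(\Omega,m)$ is a monoid and that $\top$ is a morphism of monoids. So $\Omega$ is a cyclic operad in which every tree decorated only by $\top$ has the value $\top$.

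Suppose that $\theta(w)$ has only vertices of the first colour. Lemma \ref{theta} a), applied to $\chi_S:S\to\Omega$ and $\chi_0:T\to\Omega$, gives $\chi_{S\otimes0}(w)=\top$. Hence $w\in S\otimes0$, and $\theta(w)$ has a single vertex by Lemma \ref{theta} c).
\end{proof}

Let $V$ and $W$ be linear species concentrated on sets with three and with four elements, respectively. Let $N=V\oplus W$, and let $\beta:V\tri V\to W$ be any linear morphism. Call $\beta$ \emph{symmetric} if $\beta\circ\mathtt c=\beta$. For reasons of arity, the linear cyclic operad structures on $N$ correspond bijectively to the symmetric $\beta$.

For a tree $t$ decorated by $N$ and coloured by a linearly ordered set, define $e_\beta(t)\in N$, multilinearly in the decorations, as follows.
\begin{itemize}
\item If $t$ has one vertex, $e_\beta(t)$ is its decoration.
\item If $t$ has two vertices, of colours $i<j$, then $e_\beta(t)=\beta(f,g)$, where $f$ and $g$ are the $V$-components of the decorations of colours $i$ and $j$.
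\item In all other cases, $e_\beta(t)=0$.
\end{itemize}

\begin{lem}\label{exotic}
For every $\beta$, the map $\mu_\beta=e_\beta\circ\theta_{N,N}$ makes $N$ a monoid. If $\beta$ is symmetric, this is the monoid associated with the cyclic operad defined by $\beta$.
\end{lem}
\begin{proof}
The unit laws follow from Lemma \ref{theta} c). For associativity, we show that $\mu_\beta\circ(\mu_\beta\otimes\id)$ is the composite in Lemma \ref{theta} b) followed by $e_\beta$, for the colours $1<2<3$. Let $t$ be a tree occurring in a value of $\theta_{N\otimes N,N}$. We must compare the values of $e_\beta$ on two trees: the one in which each decoration $u\in N\otimes N$ is replaced by $\mu_\beta(u)$, and the one in which $\theta(u)$ is substituted for it.

If $t$ has one vertex, the values agree by definition. If it has at least three, both are zero. If it has two, then by Lemma \ref{mixed} they are decorated by some $u\in N\otimes N$ and some $g\in N$. Since $\beta$ takes values in $W$, the $V$-component of $\mu_\beta(u)$ is the $V$-component $f$ of the one-vertex part of $\theta(u)$, or zero if there is no such part. Both colours $1$ and $2$ precede $3$, so both values are obtained by applying $\beta$ to $f$ and to the $V$-component of $g$.

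The same argument applies to $\mu_\beta\circ(\id\otimes\mu_\beta)$, and Lemma \ref{theta} b) gives associativity. If $\beta$ is symmetric, $e_\beta$ differs from evaluation only on monochromatic trees with two vertices. The last claim then follows from Lemma \ref{mixed} and Lemma \ref{theta} a).
\end{proof}

\subsection{The non-existence theorem}
\begin{thm}\label{nogo}
Let $k$ be any field.
\begin{itemize}
\item[a)] For $r\in\{0,2\}$, unital cyclic operads, in sets or over $k$, have neither a monoidal nor a commutative monoidal definition.
\item[b)] For $r\in\{0,2,3\}$, non-unital cyclic operads over $k$ have no monoidal definition.
\item[c)] For $r\in\{0,2,3\}$, non-unital cyclic operads in sets have no monoidal definition whose product preserves pullbacks along monomorphisms.
\end{itemize}
\end{thm}
\begin{proof}
In each case we suppose that such a definition exists.

\step{unital cyclic operads} The unit object $E$ is the initial cyclic operad, namely $E_2$ or its linear span. For any monoid $A$, the set of morphisms $E\to A$ is an ordinary monoid, naturally in $A$, under
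$$x\cdot y:E\cong E\otimes E\xrightarrow{x\otimes y}A\otimes A\xrightarrow{\ \mu\ }A.$$
If $A$ is equal to its binary part, these morphisms are the elements fixed by the anti-involution. Take for $A$ the free monoid, or the free associative algebra, on letters $a,b$, with reversal of words. Put $w(a,b)=a\cdot b$. Then $w$ is fixed by reversal, and naturality gives
$$w(a,1)=a,\qquad w(1,b)=b,\qquad w(w(a,b),c)=w(a,w(b,c)).$$
In sets, the first two equalities force $w=ab$ or $w=ba$. Neither word is fixed by reversal.

Over $k$, let $z$ be the zero endomorphism of $E$. The unitor identifies $z\otimes\id_E$ with $z$, so $w(0,b)=(a\circ z)\cdot b=(a\cdot b)\circ z=0$. Similarly $w(a,0)=0$. Let $d\geq1$ be the degree of $w$ in $a$, and let $w_d$ be the part of $w$ of this degree. The part of $w(w(a,b),c)$ of degree $d^2$ in $a$ is $w_d(w_d(a,b),c)$. It is non-zero, because $w_d(a,b)$ and $c$ freely generate a subalgebra. On the other hand, $w(a,w(b,c))$ has degree at most $d$ in $a$. Hence $d=1$, and similarly $w$ has degree $1$ in $b$. It follows that $w=\lambda(ab+ba)$ with $\lambda\neq0$. The word $bac$ then occurs in $w(w(a,b),c)$ but not in $w(a,w(b,c))$, a contradiction.

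\step{non-unital, over a field} Let $V_n$ be the direct sum of $n$ copies of the linear span of $E_3$. Put $X=\{1,2,3,4\}$ and $M_n=(V_n\tri V_n)(X)$. Then $M_1$ is the permutation representation of $\mathbb S_4$ on the six ordered decompositions of $X$ into two pairs, and $M_n=M_1^{\oplus n^2}$. Let $Q_n\subseteq M_n$ be the image of the component of $\theta_{V_n,V_n}$ in $M_n$. Naturality with respect to the inclusions and projections of $V_n$, in each argument separately, gives $Q_n=Q_1^{\oplus n^2}$.

Let $N=V_n\oplus W$. We have $(N\tri N)(X)=M_n$, and $V_n$ is a retract of $N$, so the corresponding component of $\theta_{N,N}$ also has image $Q_n$. Therefore $\mu_\beta=\mu_{\beta'}$ if and only if $\beta$ and $\beta'$ agree on $Q_n$.

Let $\pi:M_n\to P_n$ be the cokernel of $\id-\mathtt c$. The symmetric $\beta$ are those that factor through $\pi$. First take $W(X)=M_n$ and $\beta=\id$. The monoid $\mu_\beta$ of Lemma \ref{exotic} must come from a cyclic operad. So some symmetric $\beta'$ is the identity on $Q_n$, and $\pi$ is injective on $Q_n$. Next take $W(X)=P_n/\pi(Q_n)$, with $\beta$ the quotient map. It is symmetric and $\mu_\beta=\mu_0$. Distinct cyclic operads give distinct monoids, so $\beta=0$ and $\pi(Q_n)=P_n$. We have obtained an isomorphism of representations
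$$Q_1^{\oplus n^2}\cong P_n.$$
The group generated by $\mathbb S_4$ and $\mathtt c$ has $n(n+1)/2$ orbits on the basis of $M_n$. If $\delta$ is the dimension of the $\mathbb S_4$-coinvariants of $Q_1$, it follows that $n^2\delta=n(n+1)/2$ for all $n$. The cases $n=1$ and $n=2$ give $\delta=1$ and $4\delta=3$, a contradiction.

\step{non-unital, in sets} Take $V=V_1$ over $\mathbb F_2$, and $W=V\tri V$. Call $w\in N\otimes N$ \emph{essential} if $\theta(w)$ has two vertices, of different colours, both decorated by non-zero elements of $V$. If no element is essential, $\mu_\beta$ does not depend on $\beta$. This is impossible, since $\beta=0$ and $\beta=\id+\mathtt c$ define distinct cyclic operads.

So let $w$ be essential. Let $w'$ be obtained from $w$ by a permutation that exchanges the two legs of the first vertex with the two legs of the second. Then $\theta(w')$ is the decorated tree $\theta(w)$ with its colours exchanged. By Lemma \ref{theta} a), the multiplication associated with any cyclic operad structure on $N$ takes the same value on $w$ and $w'$. But $\mu_{\id}(w)$ and $\mu_{\id}(w')$ are distinct basis vectors of $W$. Hence the monoid $\mu_{\id}$ does not come from a cyclic operad.
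\end{proof}

\section{Weak cyclic operads}
This section shows that Theorem \ref{cyc} a), for constant-free species, remains true when all equalities are replaced by coherent homotopies. We use the language of \cite{HTT,HA}. We write $\cS$ for the $\infty$-category of spaces and $\CAlg$ for $E_\infty$-monoids.

\subsection{The product on species of spaces}
Call $\cP$ \emph{rigid} if $\bG$ is a groupoid and no operation is fixed by a non-trivial combination of a permutation of its inputs and of unary operations applied to them. The operads $\Tree_2$ and $\Tree_3$ are rigid. Indeed, every end vertex of such a tree carries a leg, so a symmetry fixing the legs fixes every vertex, and hence every edge.

Let $\cP$ be rigid and satisfy \texttt{(NF)}. Each value of $S\bp T$ is then a sum of finite products of values of $S$ and $T$, with no quotients. Applied degreewise to simplicial objects of $\bC$, the product $\bp$ therefore preserves objectwise weak equivalences. By \cite[Proposition 4.1.7.4]{HA}, it induces a symmetric monoidal structure on the localisation $\cC=\cS^{\bG}$. The induced product is given by the same sums of products, so it preserves sifted colimits. The inclusion $\bC\to\cC$ of discrete objects is symmetric monoidal and fully faithful.

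Put $y_c=\bG(c,-)$, and let $\bL$ be the category of finite coproducts of the free algebras $Fy_c$. Ordinary $\cP$-algebras are the functors $\bL^{op}\to\Set$ that preserve finite products.

\begin{defn}
A \emph{weak $\cP$-algebra} in an $\infty$-category $\mathcal V$ is a functor $\bL^{op}\to\mathcal V$ that preserves finite products. For $\cP=\Tree_2$ we speak of \emph{weak cyclic operads}.
\end{defn}

For $\mathcal V=\cS$ this is the usual homotopy theory of algebras. By the rigidification theorem of Badzioch and Bergner (see \cite[Corollary 5.5.9.3]{HTT}), it is equivalent to the localisation of simplicial $\cP$-algebras at the objectwise weak equivalences.

The product $\bp$ does not distribute over sums, so the usual formula for free $E_\infty$-monoids is not available. The next lemma replaces it. We write $\Map^\otimes$ for spaces of monoidal transformations and $j:\Inj\to\Fin$ for the inclusion.

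\begin{lem}\label{kan}
Let $M:\Inj\to\cC$ and $G,G':\Fin\to\cC$ be oplax symmetric monoidal functors. Suppose that a monoidal transformation $M\to Gj$ exhibits the underlying functor of $G$ as the left Kan extension of that of $M$. Then $\Map^\otimes(G,G')\to\Map^\otimes(M,G'j)$ is an equivalence.
\end{lem}
\begin{proof}
Encode a symmetric monoidal $\infty$-category $\mathcal D$ by its cartesian fibration $\mathcal D_\otimes\to\Fin_*^{op}$. The objects of $\mathcal D_\otimes$ are finite families in $\mathcal D$. A morphism $(Y_l)_{l\in L}\to(X_i)_{i\in I}$ consists of a partial function $\alpha$ from $I$ to $L$ and of maps $Y_l\to\bigotimes_{\alpha(i)=l}X_i$. Oplax functors and their monoidal transformations form a full subcategory of the functors over $\Fin_*^{op}$.

Relative left Kan extension is left adjoint to restriction, and it is computed by relative colimits over comma categories \cite[Sections 4.3.2 and 4.3.3]{HTT}. So it suffices to show that these colimits exist along $\Inj_\otimes\to\Fin_\otimes$, and that for $M$ they give $G$.

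Fix $(X_i)_{i\in I}$ in $\Fin_\otimes$. An object of the comma category consists of $\alpha$ and of functions $f_l:Y_l\to\sum_{\alpha(i)=l}X_i$. The objects with $\alpha=\id$ form the full subcategory $\prod_i(j/X_i)$. Its inclusion has a left adjoint, which sends $(\alpha,(f_l))$ to the family $f_{\alpha(i)}^{-1}(X_i)\to X_i$, with $\emptyset\to X_i$ when $\alpha(i)$ is undefined. The inclusion is therefore cofinal.

We may thus compute the relative colimit on this subcategory, where the diagram lies in the fibre $\cC^I$. This fibre is cocomplete, and colimits in a fibre of a cartesian fibration are relative colimits \cite[Section 4.3.1]{HTT}. This proves existence. Each $j/X_i$ has an initial object and is thus weakly contractible. Hence, for $M$, the $i$-th component of the colimit is the colimit of $M$ over $j/X_i$, which is $G(X_i)$ by hypothesis.
\end{proof}

\subsection{The coherent comparison}
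\begin{thm}\label{weak}
Let $\cP$ be rigid with unique normal forms. Then $\CAlg(\cS^{\bG},\bp)$ is equivalent to the $\infty$-category of weak $\cP$-algebras in spaces, compatibly with the forgetful functors. In particular, the $E_\infty$-monoids for $\bp$ in constant-free species of spaces are the weak cyclic operads.
\end{thm}
\begin{proof}
By Lemma \ref{cmon}, the ordinary $\cP$-algebras form the full subcategory of $\CAlg(\cC)$ on the objects with discrete underlying functor. Fix a sort $c$ and put $y=y_c$. The main point is that $Fy$ remains free in $\CAlg(\cC)$, that is, that the restriction
\begin{equation}\label{res}
\Map_{\CAlg(\cC)}(Fy,A)\to\Map_\cC(y,A)
\end{equation}
is an equivalence for every $E_\infty$-monoid $A$.

We use two standard facts \cite[Propositions 2.2.4.9 and 2.1.3.9]{HA}. First, $E_\infty$-monoids $A$ correspond to symmetric monoidal functors $G_A:\Fin\to\cC$, with $G_A(I)=A^{\bp I}$. Second, since the unit of $\cC$ is initial, evaluation at a singleton is an equivalence from symmetric monoidal functors $\Inj\to\cC$ to $\cC$. Let $H:\Inj\to\cC$ correspond to $y$. Then
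$$H(I)=R_I(y)\subseteq F\Big(\sum_{i\in I}y\Big)=G_{Fy}(I).$$

\step{terms with distinct colours} Let $M(I)\subseteq H(I)$ consist of the terms in which each colour occurs at most once. The inverse of the flattening $H(I)\bp H(J)\to H(I+J)$ maps $M(I+J)$ into $M(I)\bp M(J)$. Hence $M$ is an oplax symmetric monoidal subfunctor of $H$, equal to $y$ on singletons. For each sort $d$,
\begin{align*}
M(I)(d)&=\sum_{n\geq1}\big(\cP(c,\dots,c;d)\times\Inj(n,I)\big)/\mathbb S_n,\\
G_{Fy}(I)(d)&=\sum_{n\geq1}\big(\cP(c,\dots,c;d)\times\Fin(n,I)\big)/\mathbb S_n.
\end{align*}
By rigidity, $\mathbb S_n$ acts freely on the operations. So the first functor of $I$ is a sum of representables on $\Inj$, and the second is the corresponding sum of representables on $\Fin$. Therefore $M\to G_{Fy}j$ exhibits $G_{Fy}$ as a left Kan extension in $\cC$.

\step{freeness} By Lemma \ref{kan}, we obtain a map, natural in $A$,
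\begin{align*}
\Map_\cC(y,A)\simeq\Map^\otimes(H,G_Aj)&\to\Map^\otimes(M,G_Aj)\\
&\simeq\Map^\otimes(G_{Fy},G_A)\simeq\Map_{\CAlg(\cC)}(Fy,A).
\end{align*}
Evaluation at a singleton shows that it is a section of \eqref{res}. By the Yoneda lemma, the composite in the other order is induced by an endomorphism of $Fy$, and this endomorphism restricts to $\eta$ on $y$. Since $Fy$ is discrete, it is an ordinary morphism of $\cP$-algebras. It is therefore the identity, and \eqref{res} is an equivalence.

\step{the equivalence} In $\CAlg(\cC)$, finite coproducts are given by $\bp$, sifted colimits exist and are computed in $\cC$, and equivalences are detected in $\cC$ \cite[3.2.4.7, 3.2.3.2, 3.2.2.6]{HA}. The fully faithful functor $\bL\to\CAlg(\cC)$ thus preserves finite coproducts. By \eqref{res}, the functors corepresented by its values preserve sifted colimits.

By \cite[5.5.8.15 and 5.5.8.22]{HTT}, a functor with these properties extends to a fully faithful, colimit-preserving functor from weak $\cP$-algebras in spaces to $\CAlg(\cC)$. Its right adjoint sends $A$ to $\Map(-,A)|_{\bL}$, whose value at $Fy_c$ is $A(c)$. This right adjoint commutes with the forgetful functors, so it is conservative. A conservative functor with a fully faithful left adjoint is an equivalence.
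\end{proof}

\begin{cor}\label{cat}
Theorem \ref{weak} also holds with $\cS$ replaced by the $(2,1)$-category of categories, or by the $\infty$-category of $\infty$-categories.
\end{cor}
\begin{proof}
Applying $\mathrm{Fun}(\Delta^{op},-)$ to Theorem \ref{weak} gives the statement for simplicial spaces, with $\bp$ computed degreewise. The Rezk nerve identifies each of the two targets with a full subcategory of simplicial spaces closed under sums and finite products. On both sides of the equivalence, we restrict to the objects whose underlying functor on $\bG$ takes values in this subcategory.
\end{proof}

\section*{Conclusion}
The triangle product of \cite{O17} is the bilinear part of a symmetric monoidal structure on species, and the cyclic operads determine this structure uniquely. Table 2 sets the resulting definition beside that of Kelly.

\begin{center}\small
\begin{tabular}{rcc}
\toprule
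& \textsc{Operads} & \textsc{Non-unital cyclic operads}\\
\midrule
\textsc{product} & rooted trees with two levels & unrooted bipartite trees\\
\textsc{unit} & $E_1$ & $0$\\
\textsc{category} & monoidal & symmetric monoidal\\
\textsc{object} & monoid & commutative monoid\\
\bottomrule
\end{tabular}

\smallskip
Table 2. Two instances of the microcosm principle
\end{center}

Two questions remain open. We do not know whether the hypothesis on pullbacks can be removed from Theorem \ref{nogo} c). We also do not know the linear analogue of Theorem \ref{crit}. For an operad such as that of Lie algebras there is no evident choice of reduced terms, so the associativity of the product would require a different argument.

\begin{thebibliography}{KM22}
\bibitem[BD98]{BD98} J. C. Baez, J. Dolan, Higher-dimensional algebra III: $n$-categories and the algebra of opetopes, \emph{Adv. Math.} \textbf{135}, 145--206, 1998.
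\bibitem[CO17]{CO17} P.-L. Curien, J. Obradovi\'c, A formal language for cyclic operads, \emph{Higher Structures} \textbf{1}, 2017. arXiv:1602.07502.
\bibitem[CO20]{CO20} P.-L. Curien, J. Obradovi\'c, Categorified cyclic operads, \emph{Appl. Categ. Structures} \textbf{28}, 2020. arXiv:1706.06788.
\bibitem[DT21]{DT21} V. Dotsenko, P. Tamaroff, Endofunctors and Poincar\'e--Birkhoff--Witt theorems, \emph{Int. Math. Res. Not.}, 2021.
\bibitem[F14]{F14} M. Fiore, Lie structure and composition, talk at CT2014, University of Cambridge, 2014.
\bibitem[GK95]{GK95} E. Getzler, M. Kapranov, Cyclic operads and cyclic homology, in \emph{Geometry, Topology, and Physics for Raoul Bott}, International Press, 167--201, 1995.
\bibitem[J81]{J81} A. Joyal, Une th\'eorie combinatoire des s\'eries formelles, \emph{Adv. Math.} \textbf{42}, 1--82, 1981.
\bibitem[KM22]{KM22} R. M. Kaufmann, M. Monaco, Plus constructions, plethysm, and unique factorization categories with applications to graphs and operad-like theories, arXiv:2209.06121, 2022.
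\bibitem[K05]{K05} G. M. Kelly, On the operads of J. P. May, \emph{Repr. Theory Appl. Categ.} \textbf{13}, 1--13, 2005.
\bibitem[L09]{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies \textbf{170}, Princeton University Press, 2009.
\bibitem[L17]{HA} J. Lurie, \emph{Higher Algebra}, version of September 2017.
\bibitem[O17]{O17} J. Obradovi\'c, Monoid-like definitions of cyclic operad, \emph{Theory Appl. Categ.} \textbf{32}, 396--436, 2017. arXiv:1607.02438.
\bibitem[T15]{T15} J. Taylor, Formal group laws and chromatic symmetric functions of hypergraphs, \emph{Proceedings of FPSAC 2015}, DMTCS, 2015.
\bibitem[V07]{V07} B. Vallette, A Koszul duality for props, \emph{Trans. Amer. Math. Soc.} \textbf{359}, 4865--4943, 2007.
\end{thebibliography}

\end{document}
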